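# A BANACH SPACE WITH ONLY ONE MAXIMAL GROUP OF ISOMETRIES

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We construct a separable reflexive Banach space, not isomorphic to a Hilbert space, whose general linear group has exactly one maximal bounded subgroup up to conjugacy. This answers a question of Dilworth and Randrianantoanina. We also prove that every bounded group of operators on a complex hereditarily indecomposable space acts nearly trivially, so that no such space has a maximal norm.*

## §1. Introduction

In finite dimensions every bounded group of operators preserves an inner product, so the maximal bounded subgroups of the general linear group form a single conjugacy class. We are concerned here with whether this can happen in infinite dimensions. A subgroup of $GL(X)$ is bounded exactly when it consists of isometries for some equivalent norm, and a norm is called *maximal* if its isometry group is a maximal bounded subgroup. Such norms were introduced by Pełczyński and Rolewicz in connection with Mazur's rotation problem; see [CFR] for the history.

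The known results go in two opposite directions. Ferenczi and Rosendal [FR] solved a problem of Wood by finding a space with no maximal bounded subgroup at all. Dilworth and Randrianantoanina [DR] found continuum many different ones for $\ell_p$ ($1<p<\infty$, $p\ne2$), and infinitely many for every space with a symmetric basis other than $\ell_2$. They then asked whether some separable Banach space has a unique maximal bounded subgroup up to conjugacy, and if so, whether it must be isomorphic to a Hilbert space. The question is repeated in [CFR, §5].

We answer the first part positively and the second negatively, for both real and complex scalars. Our space is reflexive and indecomposable, and its maximal group is generated by a bilateral shift and the unimodular scalars. In fact we describe all its bounded groups. Each one is either conjugate to a subgroup of this group or acts *nearly trivially*. This means, as in [FR], that there is a decomposition $X=F\oplus H$ into closed invariant subspaces such that $F$ is finite-dimensional and the group acts on $H$ by scalars.

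Two properties of the space are responsible. The first is that its algebra of operators, modulo the strictly singular ones, is the convolution algebra $\ell_1(\mathbb Z)$. Gowers and Maurey [GM2] obtained this quotient with a one-sided shift, which has non-zero index, and we use their technique for approximating an operator by polynomials in a shift. The second is that the quotient map is weakly continuous on bounded sets. For this we build into the norm a trace estimate of the kind that Enflo [E] and Davie [D] used for the approximation problem. One can then average over a bounded group without losing track of the quotient.

We also settle a related problem from [CFR, §5], which is to show that a hereditarily indecomposable space has no almost transitive norm, or, more strongly, that its isometry group acts nearly trivially. For complex scalars, the weaker statement follows from recent work of Wu [W]. The stronger one was proved in [FR] for separable reflexive spaces without a Schauder basis. We prove it for all complex hereditarily indecomposable spaces.

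Section 2 contains the combinatorial and probabilistic preliminaries. In Section 3 we construct the space and determine its operators. Bounded groups are treated in Section 4, which uses nothing from Section 3 except the statement of Theorem 4. The last section contains the result on hereditarily indecomposable spaces, which is independent of the rest, and some questions.

## §2. Notation and preliminary lemmas

Let $c_{00}$ be the space of finitely supported scalar sequences indexed by $\mathbb Z$. Its elements serve both as vectors and as functionals, with $f(x)=\sum_s f(s)x(s)$. The unit vectors and coordinate functionals are $e_s$ and $e_s^*$, and $U$ is the shift $e_s\mapsto e_{s+1}$. The *translates* of a functional $f$ are the functionals $f\circ U^t$. An element is *rational* if its coordinates have rational real and imaginary parts. Two elements *meet* if their supports intersect. The *length* $|E|$ of an interval $E$ is the number of integers in it. Given a sequence $(x_k)$ and a finite set $A$ of indices, we write $x_A=\sum_{k\in A}x_k$.

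Let $x_1,x_2,\dots$ be a finite or infinite sequence of non-zero elements of $c_{00}$, and let $E_i$ be the smallest interval containing the supports of $x_1,\dots,x_i$. We call the sequence *sparse* if
$$\operatorname{dist}(\operatorname{supp}x_{i+1},E_i)>2^{|E_i|}$$
for every $i$. Note that $x_{i+1}$ may be supported on both sides of $E_i$. Sparseness is preserved by translating the whole sequence, by passing to a subsequence, and by adding up consecutive groups of terms.

**Lemma 1.** *Let $f_1,\dots,f_d$ be sparse.*

*(i) If $\|f_i\|_\infty\le1$ for each $i$ and $x$ is supported in an interval of length $N$, then $\sum_i|f_i(x)|\le\max_i|f_i(x)|+\|x\|_\infty\log_2N$.*

*(ii) At most $d$ terms of a sparse sequence $(x_k)$ meet more than one of the $f_i$.*

**Proof.** Let $E_i$ be the intervals associated with $(f_i)$. For (i), we may suppose that at least two of the functionals meet $x$. Let $f_i$ be the last but one to do so. Then $2^{|E_i|}<N$. Since $f_1,\dots,f_i$ have disjoint supports inside $E_i$, together they contribute at most $\|x\|_\infty\log_2N$.

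For (ii), if $x_k$ meets more than one $f_i$, let $i(k)$ be the least such $i$. It is enough to show that $k\mapsto i(k)$ is injective. Suppose that $i(k)=i(l)=i$ with $k<l$, and let $E$ be the smallest interval containing the supports of $x_1,\dots,x_k$. As $E_i$ intersects the supports of both $x_k$ and $x_l$, we have $|E_i|>|E|$. Every later functional is supported at distance greater than $|E_i|$ from $E_i$, and therefore outside $E$. So $x_k$ meets only $f_i$, a contradiction. $\square$

For $k\ge1$ let $D_k$ be the interval of integers $[2^k,2^{k+1})$, let $J_k=D_k\cup D_{k+1}$, and put
$$c_k=2^{-k}1_{D_k}-2^{-k-1}1_{D_{k+1}}.$$
The coordinates of $c_k$ add up to zero, $\|c_k\|_1=2$ and $\|c_k\|_2^2=\frac32\,2^{-k}$. The next lemma is a random choice of signs in the manner of [D].

**Lemma 2.** *There are vectors $u_{k,r}$ ($k\ge1$, $1\le r\le16^k$), equal to $\pm1$ on $J_k$ and zero elsewhere, with the following properties. Let $g_{k,r}$ be the pointwise product $2^{k/4}c_ku_{k,r}$, and let $v_k(s,s')=16^{-k}\sum_ru_{k,r}(s)u_{k,r}(s')$.*

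*(i) $|g_{k,r}(U^tu_{l,r'})|\le10l$ for all $k,l,r,r'$ and $t$.*

*(ii) The numbers $\eta_k=\sum_{s\ne s'}|c_k(s)|\,|v_k(s,s')|$ have a finite sum.*

**Proof.** Choose all the signs independently and uniformly. For distinct $s,s'\in J_k$ we have $\mathbb E|v_k(s,s')|\le4^{-k}$. Hence $\mathbb E\eta_k\le6\cdot2^{-k}$, and (ii) holds almost surely.

The quantity in (i) is zero if $(k,r)=(l,r')$ and $t=0$. In every other case the non-zero products $u_{k,r}(s)u_{l,r'}(s-t)$ are independent uniform signs, since they can be ordered so that each involves a sign not used before. By Hoeffding's inequality, a given instance of (i) fails with probability at most
$$2\exp\bigl(-\tfrac{100}3\,l^22^{k/2}\bigr)\le2e^{-8(k+l)}.$$
For given $k$ and $l$ there are at most $3\cdot32^{k+l}$ triples $(r,r',t)$ for which the two supports intersect. Since $\sum_{k,l\ge1}6(32e^{-8})^{k+l}<1$, property (i) holds with positive probability. $\square$

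Fix such vectors, and define
$$\Lambda_k=\{i2^{8k}+j:0\le i<2^k,\ 0\le j<k\},\qquad z_k=k2^{-k}\sum_{0\le i<2^k}e_{i2^{8k}}.$$
A *ground functional of level $k$* is either a translate of some $g_{k,r}$, or a functional $f$ with $\|f\|_\infty\le1/k$ that is supported in a translate of $\Lambda_k$. In both cases the supremum norm is at most $1/k$ and the support lies in an interval of length $2^{9k}$. The $e_s^*$ are ground functionals of level 1.

**Lemma 3.** *Every ground functional $f$ satisfies $|f(z_k)|\le1$ and $|f(u_{k,r})|\le50\cdot2^{k/8}$ for all $k$ and $r$.*

**Proof.** Let $f$ have level $l$. If $l\ge k$, then $|f(z_k)|\le\|z_k\|_1/l\le1$. If $l<k$, then the support of $f$ is covered by $2^l$ intervals of length $3\cdot2^l\le2^{8k}$, each containing at most one point of the support of $z_k$. Hence $|f(z_k)|\le(2^l/l)(k/2^k)\le1$.

If $f$ is a translate of some $g_{l,r'}$, then $|f(u_{k,r})|\le10k\le50\cdot2^{k/8}$. Otherwise $f$ is supported in a translate of $\Lambda_l$. If $3\cdot2^k\le2^{8l}$, then $J_k$ contains at most $l$ points of that translate, and $|f(u_{k,r})|\le1$. If not, then $|f(u_{k,r})|\le\|f\|_1\le2^l\le2\cdot2^{k/8}$. $\square$

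Finally we fix some parameters. Let $m_j=2^{2^j}$ for $j\ge1$, so that $m_1=4$ and $m_{j+1}=m_j^2$. Let $n_0=4$. Given $n_{j-1}$, define $\alpha_j\in(0,1)$ by $n_{j-1}^{1-\alpha_j}=2$, and choose an integer $n_j$ so large that
$$n_j\ge m_j^j\qquad\text{and}\qquad2n_{j-1}^2n_j^{\alpha_j}\le n_j/m_j^2.\tag{1}$$
In particular $(n_j)$ is increasing and $n_j\ge32m_j^2$.

## §3. The main result

For an invertible isometry $U$ and $a\in\ell_1(\mathbb Z)$, write $a(U)=\sum_ta(t)U^t$. An operator is *strictly singular* if it is bounded below on no infinite-dimensional subspace.

**Theorem 4.** *Over either scalar field there are a separable reflexive Banach space $X$, an invertible isometry $U$ of $X$, and a unital algebra homomorphism $\phi:L(X)\to\ell_1(\mathbb Z)$ of norm one, such that the following hold.*

*(i) $\phi(a(U))=a$ for every $a\in\ell_1(\mathbb Z)$, and $T-\phi(T)(U)$ is strictly singular for every $T\in L(X)$.*

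*(ii) For each $t\in\mathbb Z$, the functional $T\mapsto\phi(T)(t)$ is continuous on bounded subsets of $L(X)$ for the weak operator topology.*

*(iii) For every $x\in X$, $U^tx\to0$ weakly as $|t|\to\infty$.*

The norm will be given by an implicit equation, as in [S] and [GM1], with weights as in [AD] and a coding of the type introduced by Maurey and Rosenthal [MR]. Unlike those norms, it is not required to make any family of coordinate projections uniformly bounded.

Consider the countable set of strings $(j,f_1,\dots,f_d)$, where $j$ is odd, $d\ge0$ and the $f_i\in c_{00}$ are rational. Let $\sigma$ be an injection of this set into the even positive integers such that $m_p\ge n_j^2$ whenever $p=\sigma(j,f_1,\dots,f_d)$. This forces $p>j$.

Let $\mathcal N$ be the set of translation-invariant norms $\nu$ on $c_{00}$ with $\|\cdot\|_\infty\le\nu\le\|\cdot\|_1$. For $\nu\in\mathcal N$, let $\mathcal B(\nu)$ be the set of finitely supported functionals of dual norm at most 1, and let
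$$\mathcal F_j(\nu)=\bigl\{m_j^{-1}(f_1+\dots+f_d):d\le n_j,\ f_1,\dots,f_d\in\mathcal B(\nu)\text{ sparse}\bigr\}.$$
For even $j$ put $\mathcal W_j(\nu)=\mathcal F_j(\nu)$. For odd $j$ let $\mathcal W_j(\nu)$ consist of all translates of functionals $m_j^{-1}(f_1+\dots+f_d)$, where $d\le n_j$, the sequence $(f_i)$ is sparse and rational, and
$$f_i\in\mathcal F_{\sigma(j,f_1,\dots,f_{i-1})}(\nu)\qquad(1\le i\le d).$$

Let $\hat\nu(x)$ be the supremum of $|f(x)|$ over the ground functionals and all the sets $\mathcal W_j(\nu)$. These functionals have supremum norm at most 1, include the $e_s^*$, and form a translation-invariant set. Thus $\nu\mapsto\hat\nu$ is an order-preserving map of the complete lattice $\mathcal N$ into itself, and by the Knaster–Tarski theorem it has a fixed point $\|\cdot\|$. Writing $\mathcal B$, $\mathcal F_j$ and $\mathcal W_j$ for the corresponding sets, we have
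$$\|x\|=\sup\Bigl\{|f(x)|:f\text{ is a ground functional or }f\in\bigcup_j\mathcal W_j\Bigr\}.\tag{2}$$
It follows that $\mathcal W_j\subset\mathcal B$, and hence that $\mathcal W_j\subset\mathcal F_j$, for every $j$. Let $X$ be the completion of $c_{00}$ in this norm. The shift $U$ extends to an invertible isometry of $X$, and $\|e_s\|=\|e_s^*\|=1$.

For $x\in X$ define
$$\|x\|_{(n)}=\sup\Bigl\{\sum_{i=1}^d|f_i(x)|:d\le n,\ f_1,\dots,f_d\in\mathcal B\text{ sparse}\Bigr\}.$$
These translation-invariant norms increase with $n$ and satisfy $\|x\|\le\|x\|_{(n)}\le n\|x\|$. If $f\in\mathcal W_j$, then $\|f\|_\infty\le1/m_j$ and $|f(x)|\le\|x\|_{(n_j)}/m_j$.

If $(x_k)$ is a sparse sequence in the unit ball, then
$$\|x_A\|_{(n)}\le n^2+\max\sum_{i=1}^n\|x_{A_i}\|\le n^2+|A|,\tag{3}$$
where the maximum is over disjoint subsets $A_1,\dots,A_n$ of $A$. Indeed, given $f_1,\dots,f_d$, let $A_i$ be the set of $k\in A$ such that $x_k$ meets $f_i$ alone. By Lemma 1(ii), at most $n$ vectors meet more than one functional, and each of them contributes at most $n$.

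Call a sequence in $X$ or $X^*$ *coordinatewise null* if it is bounded and each coordinate tends to zero. We shall often use the following gliding hump argument. A coordinatewise null sequence in the norm closure of $c_{00}$ has a subsequence which differs from a sparse sequence by a sequence tending to zero in norm. To see this, at each step take a term whose coordinates in a prescribed finite interval have very small absolute sum, approximate it from $c_{00}$, and delete those coordinates.

Let $\mathcal L$ be the set of coordinatewise null sequences $(y_k)$ in $X$ such that
$$\sup_n\,\limsup_k\|y_k\|_{(n)}<\infty.$$
This is a linear space. It is closed under taking subsequences and under applying $a(U)$ for $a\in\ell_1(\mathbb Z)$. It contains $(e_k)_{k\ge1}$, since $\|e_k\|_{(n)}=1$.

**Lemma 5.** *We have $\|u_{k,r}\|\le50\cdot2^{k/8}$. The sequence $(z_k)$ belongs to $\mathcal L$, and $\|a(U)z_k\|\to\|a\|_1$ for every $a\in\ell_1(\mathbb Z)$.*

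**Proof.** Let $x$ be supported in an interval of length $N$, put $L=\|x\|_\infty\log_2N$, and suppose that $|f(x)|\le C$ for every ground functional $f$. Lemma 1(i) gives $\|x\|_{(n)}\le\|x\|+L$ for all $n$. By (2), $\|x\|\le\max\{C,(\|x\|+L)/4\}$, and so $\|x\|\le\max\{C,L\}$.

With Lemma 3 this gives the bound for $u_{k,r}$. For $z_k$ we may take $L=9k^22^{-k}$. So for large $k$ we have $\|z_k\|\le1$ and $\|z_k\|_{(n)}\le2$ for all $n$. Since $\|z_k\|_\infty\to0$, the sequence is in $\mathcal L$, and $\limsup_k\|a(U)z_k\|\le\|a\|_1$.

If $a$ is supported in $[-r,r]$ and $k>2r$, then $a(U)z_k$ is supported in a translate of $\Lambda_k$ and has $\ell_1$-norm $k\|a\|_1$. A ground functional of level $k$ therefore gives $\|a(U)z_k\|\ge\|a\|_1$. The general case follows by approximation. $\square$

The next lemma is the source of all our remaining upper estimates.

**Lemma 6.** *Let $j\ge1$ and $\theta>0$, and let $x_1,\dots,x_{n_j}$ be a sparse sequence in the unit ball. Suppose that $|f(x_A)|\le3+\theta|A|$ for every $A$, whenever $f$ is a ground functional or $f\in\mathcal W_i$ with $i\ge j$. Then, for every $A$,*
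$$\|x_A\|\le\|x_A\|_{(n_{j-1})}\le(\theta+m_j^{-2})n_j.$$

**Proof.** Write $n=n_{j-1}$ and $\alpha=\alpha_j$. Let $M\ge0$ be least such that $\|x_A\|\le M|A|^\alpha+\theta|A|$ for all $A$. For disjoint subsets $A_1,\dots,A_n$ of $A$, Hölder's inequality gives $\sum_i|A_i|^\alpha\le n^{1-\alpha}|A|^\alpha=2|A|^\alpha$. Hence, by (3),
$$\|x_A\|_{(n)}\le n^2+2M|A|^\alpha+\theta|A|.$$
If $f\in\mathcal W_i$ with $i<j$, then $|f(x_A)|$ is at most a quarter of this. All other functionals in (2) are covered by the hypothesis. Therefore $M\le\max\{3,n^2/4+M/2\}$, so $M\le n^2/2$. It follows that $\|x_A\|_{(n)}\le2n^2n_j^\alpha+\theta n_j$, and (1) completes the proof. $\square$

We now obtain versions of the usual estimates for rapidly increasing sequences (compare [GM1] and [AH]).

**Lemma 7.** *Let $(y_k)$ be sparse, with $\limsup_k\|y_k\|_{(n)}<1$ for every $n$. After passing to a subsequence, the $y_k$ lie in the unit ball and the following hold whenever $p\ge1$, $|A|=n_p$ and $x=(m_p/n_p)y_A$.*

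*(i) $\|y_{A'}\|\le2n_p/m_p$ for every $A'\subset A$. In particular, $\|x\|\le2$.*

*(ii) $|f(x)|\le1/m_p$ for every ground functional $f$.*

*(iii) $|f(x)|\le2/\min\{m_i,m_p\}$ for every $f\in\mathcal W_i$ with $i\ne p$.*

**Proof.** Choose the subsequence inductively in the unit ball, together with increasing integers $L_k\ge2^k\|y_k\|_1$. Require that $\|y_{k+1}\|_{(n_{L_k})}\le1$, and that the support of $y_{k+1}$ be at distance greater than $2^{9L_k}$ from the earlier supports.

Let $f$ be a ground functional of level $w$, or let $f\in\mathcal W_i$ and put $w=m_i$. In either case $\|f\|_\infty\le1/w$. If $L_k\le w$, then $|f(y_k)|\le2^{-k}$. For the first index $k_0$ with $L_{k_0}>w$ we use $|f(y_{k_0})|\le1$. A ground functional meets at most one $y_k$ with $k>k_0$. If $f\in\mathcal W_i$ and $k>k_0$, then $i\le L_{k-1}$, so $|f(y_k)|\le1/m_i$. Thus, for every finite set $A'$,
$$|f(y_{A'})|\le3\quad(f\text{ ground}),\qquad|f(y_{A'})|\le2+|A'|/m_i\quad(f\in\mathcal W_i).$$

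Lemma 6 with $\theta=1/m_p$ now gives $\|y_{A'}\|_{(n_{p-1})}\le2n_p/m_p$ for $A'\subset A$. This proves (i), and (iii) for $i<p$. The two displayed bounds give (ii), and (iii) for $i>p$, because $n_p\ge32m_p^2$ and $m_i\ge m_p^2$. $\square$

The conclusions of Lemma 7 are inherited by all further subsequences.

**Lemma 8.** *The space $X$ is reflexive, and $c_{00}$ is dense in $X^*$. In both $X$ and $X^*$, the coordinatewise null sequences are exactly the weakly null ones.*

**Proof.** Suppose that some coordinatewise null sequence in $X$ is not weakly null. Then there are $f\in X^*$, $\delta>0$ and a sparse sequence in the unit ball on each term of which $f$ takes a real value at least $\delta$. Add up consecutive groups of terms, with $k^2$ terms in the $k$th group, and divide the $k$th sum by $3k^2$. By (3), the resulting vectors satisfy $\|y_k\|_{(k)}\le2/3$, and also $f(y_k)\ge\delta/3$. For each $p$, Lemma 7 then gives a vector $x$ with $\|x\|\le2$ and $f(x)\ge m_p\delta/3$. This is impossible.

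If some $f\in X^*$ were at distance $\delta>0$ from $c_{00}$, then for every $R$ its restriction to $\bigcap_{|s|\le R}\ker e_s^*$ would have norm at least $\delta$. That would produce a coordinatewise null sequence which is not weakly null. So $c_{00}$ is dense in $X^*$.

In the same way, if $\xi\in X^{**}\setminus X$, there is a coordinatewise null sequence in $X^*$ on which $\xi$ is bounded away from zero. The gliding hump argument gives $\delta>0$ and a sparse sequence $(f_k)$ in $\mathcal B$ with $\xi(f_k)\ge\delta$. For even $j$, the functional $m_j^{-1}\sum_{k\le n_j}f_k$ has norm at most 1. Hence $\|\xi\|\ge\delta n_j/m_j$ for all even $j$, a contradiction. The last assertion follows from the density of $c_{00}$ in both spaces. $\square$

The coordinates of any $x\in X$ tend to zero at infinity, so Lemma 8 gives property (iii) of Theorem 4.

**Lemma 9.** *Every infinite-dimensional closed subspace $Y$ of $X$ contains a sequence in $\mathcal L$ whose terms have norm at least $1/2$.*

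**Proof.** Take a normalized weakly null sequence $(y_k)$ in $Y$. Take norming functionals, pass to a subsequence on which they converge weakly, subtract their limit and divide by 2. By the gliding hump argument and further passage to subsequences, we obtain a sparse sequence $(f_k)$ in $\mathcal B$ with
$$\operatorname{Re}f_k(y_k)\ge1/3,\qquad\sum_{k\ne l}|f_k(y_l)|\le1,$$
and a sparse sequence $(y_k')$ with $\|y_k-y_k'\|\to0$.

Let $\omega(N)$ be the upper limit of $\|y_A\|$ over sets with $|A|=N$, as $\min A\to\infty$. This function is subadditive and $\omega(1)=1$. For even $j$, the functionals $f_A/m_j$ with $|A|=n_j$ show that
$$\omega(n_j)\ge n_j/(4m_j)\ge n_j^{1-1/j}/4.$$

Fix $n\ge2$ and let $N=n^2$. We claim that $\omega(NM)>N\omega(M)/2$ for some $M$. Otherwise $\omega(N^r)\le(N/2)^r$ for all $r$. Expanding an integer $L$ in base $N$ would then give $\omega(L)=O(L^\beta)$, where $N^\beta=N/2$. As $\beta<1$, this contradicts the lower bound.

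For such an $M$ we have $\omega(M)>0$. There are sets $A$ with $|A|=NM$ and arbitrarily large minimum for which $x=y_A/(N\omega(M))$ has norm greater than $1/2$. If $\min A$ is large, then $y'_A$ is the sum of a sparse sequence of $N$ vectors of norm at most $2\omega(M)$. By (3), $\|y'_A\|_{(n)}\le4N\omega(M)$. We can therefore arrange that $\|x\|_{(n)}\le5$, and also that $|e_s^*(x)|\le1/n$ for $|s|\le n$. Doing this for each $n$ gives the required sequence. $\square$

The coding is used only in the next lemma, whose proof follows the scheme of [GM2, Lemma 8].

**Lemma 10.** *Let $T\in L(X)$, $(y_k)\in\mathcal L$ and $\epsilon>0$. Then there is a rational $b\in c_{00}$ such that $\liminf_k\|Ty_k-b(U)y_k\|<\epsilon$.*

**Proof.** Suppose not. After rescaling, we may assume that $\limsup_k\|y_k\|_{(n)}<1$ for all $n$. Let $C_r$ be the compact absolutely convex set of those $b$ supported in $[-r,r]$ with $\|b\|_1\le r$. Using finite rational nets in these sets, we can pass to a subsequence for which $\|Ty_k-b(U)y_k\|\ge\epsilon/2$ for all $b\in C_k$. The Hahn–Banach theorem provides functionals $g_k$ of norm one with
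$$\operatorname{Re}g_k(Ty_k)\ge\epsilon/2+\sup_{b\in C_k}|g_k(b(U)y_k)|.$$
In particular $|g_k(U^ty_k)|\le\|Ty_k\|/k$ for $|t|\le k$.

Pass to a subsequence on which $(g_k)$ converges weakly, subtract the limit, and divide by 3. Since $(y_k)$ is weakly null, the limit functional tends to zero on $Ty_k$ and on each $U^ty_k$. Now apply the gliding hump argument to both sequences. With $\delta=\epsilon/7$, we may assume that $(y_k)$ is sparse and satisfies the conclusions of Lemma 7, that $(g_k)$ is a sparse rational sequence in $\mathcal B$, and that
$$\operatorname{Re}g_k(Ty_k)\ge\delta,\qquad\lim_kg_k(U^ty_k)=0\quad\text{for each }t.$$
A last passage to a subsequence gives integers $0=R_0<R_1<\cdots$ such that $y_k$ and $g_k$ are supported in $\{s:3R_{k-1}<|s|\le R_k\}$, and
$$|g_k(U^ty_k)|\le2^{-k}\quad(|t|\le2R_{k-1}),\qquad\sum_{k\ne l}|g_k(Ty_l)|\le\delta/2.$$

Let $p$ be even and $|A|=n_p$. Put $x=(m_p/n_p)y_A$ and $f=g_A/m_p$, so that $f\in\mathcal W_p$. We claim that
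$$|f(U^tx)|\le3/m_p\qquad\text{for every }t\in\mathbb Z.\tag{4}$$
Let $\kappa\ge0$ be least such that $|t|\le2R_\kappa$, and consider the terms $g_k(U^ty_l)$ with $k,l\in A$. By the position of the supports, such a term vanishes if $\max\{k,l\}<\kappa$. It also vanishes if $\max\{k,l\}>\kappa$ and $k\ne l$. The terms with $k=l>\kappa$ contribute at most 1. Those with $k=\kappa\ge l$ have a sum of modulus at most $2n_p/m_p$, by Lemma 7(i). Those with $l=\kappa>k$ have a sum of modulus at most $m_p$, since a sum of at most $n_p$ of the $g_k$ has norm at most $m_p$. Thus $|f(U^tx)|\le n_p^{-1}(1+2n_p/m_p+m_p)$, which proves (4).

Now let $j$ be odd. For $l=1,\dots,n_j$ in turn, put $p_l=\sigma(j,f_1,\dots,f_{l-1})$, choose a set $A_l$ of $n_{p_l}$ indices lying after all those already used, and put
$$x_l=(m_{p_l}/n_{p_l})y_{A_l},\qquad f_l=g_{A_l}/m_{p_l}.$$
Both sequences are sparse, the $p_l$ are distinct, and $m_j^{-1}\sum_lf_l\in\mathcal W_j$. Let $x=\sum_lx_l$. When $\sum_lf_l(Tx)$ is expanded in the numbers $g_k(Ty_{k'})$, the diagonal terms contribute real part at least $n_j\delta$, and every coefficient lies in $[0,1]$. Therefore
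$$\|Tx\|\ge\delta n_j/(2m_j).\tag{5}$$

To bound $\|x\|$, we check the hypothesis of Lemma 6 for the vectors $x_l/2$, with $\theta=m_j^{-2}$. If $h$ is a ground functional, then $\sum_l|h(x_l)|\le1$ by Lemma 7(ii), since $m_{p_l}\ge n_j^2$. If $h\in\mathcal W_i$ with $i>j$, then $p_l=i$ for at most one $l$, and for that index $|h(x_l)|\le2$. For every other $l$, Lemma 7(iii) gives $|h(x_l)|\le2/m_j^2$.

It remains to consider $h\in\mathcal W_j$. Write $h=m_j^{-1}\sum_{i\le d}h_i\circ U^t$, where $h_i\in\mathcal W_{q_i}$ and $q_i=\sigma(j,h_1,\dots,h_{i-1})$. If $q_i\ne p_l$, then $|h_i(U^tx_l)|\le2/n_j^2$ by Lemma 7(iii). These pairs contribute at most 2 in total. If $q_i=p_l$, then the injectivity of $\sigma$ gives $i=l$, and $h_r=f_r$ for all $r<i$. The largest such $i$, if there is one, contributes at most 2. Each smaller one has $h_i=f_i$, so by (4) it contributes at most $3/n_j^2$. Hence $\sum_l|h(x_l)|\le5/m_j$.

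Lemma 6 therefore gives $\|x\|\le4n_j/m_j^2$. Together with (5), this shows that $\|T\|\ge\delta m_j/8$ for every odd $j$, a contradiction. $\square$

**Lemma 11.** *For every $T\in L(X)$ there is a unique $a\in\ell_1(\mathbb Z)$ such that $\|Ty_k-a(U)y_k\|\to0$ for all $(y_k)\in\mathcal L$. Moreover $\|a\|_1\le\|T\|$.*

**Proof.** Uniqueness and the norm bound follow from Lemma 5. For existence, apply Lemma 10 repeatedly to obtain $b_1,b_2,\ldots\in c_{00}$ and nested subsequences of $(z_k)$, such that $\|(T-b_r(U))z_k\|<2^{-r}$ along the $r$th. By Lemma 5, $(b_r)$ is Cauchy in $\ell_1(\mathbb Z)$. Let $a$ be its limit and put $S=T-a(U)$. Then $Sz_k\to0$ along a diagonal subsequence.

Let $(y_k)\in\mathcal L$, and enumerate the rational elements of $c_{00}$. The norm is weakly lower semicontinuous and $(z_k)$ is weakly null. So the diagonal subsequence has a further subsequence $(z_k')$ such that
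$$\|(S-b(U))(y_k+z_k')\|\ge\|(S-b(U))y_k\|-1/k$$
whenever $b$ is among the first $k$ rational elements.

Given $\epsilon>0$, Lemma 10 provides a rational $b$ for which the left-hand side is less than $\epsilon$ for infinitely many $k$. Along these $k$,
$$\limsup\|(S-b(U))y_k\|\le\epsilon,\qquad\limsup\|(S-b(U))z_k'\|\le2\epsilon.$$
As $Sz_k'\to0$, the second inequality and Lemma 5 give $\|b\|_1\le2\epsilon$. The first then gives $\liminf\|Sy_k\|\le\epsilon+2\epsilon\sup_k\|y_k\|$. Thus $\liminf\|Sy_k\|=0$. The same holds for every subsequence of $(y_k)$, so $Sy_k\to0$. $\square$

Define $\phi(T)$ to be this element $a$. Then $\phi$ is linear, has norm one, and satisfies $\phi(a(U))=a$. If $\phi(T)=a$ and $\phi(T')=a'$, then
$$TT'-a(U)a'(U)=T(T'-a'(U))+(T-a(U))a'(U).$$
Both terms on the right tend to zero on every sequence in $\mathcal L$, so $\phi$ is multiplicative. By Lemma 9, $T-a(U)$ is strictly singular. This establishes property (i). The next lemma supplies property (ii), and so finishes the proof of Theorem 4.

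**Lemma 12.** *For each $t$, the functional $T\mapsto\phi(T)(t)$ is a uniform limit, on the unit ball of $L(X)$, of functionals continuous for the weak operator topology.*

**Proof.** Since $\phi(T)(t)=\phi(U^{-t}T)(0)$, we may take $t=0$. Put
$$\tau_k(T)=2^{-k}\sum_{s\in D_k}e_s^*(Te_s).$$
As $(e_s)_{s\ge1}\in\mathcal L$, we have $\tau_k(T)\to\phi(T)(0)$ for each $T$. In the notation of Lemma 2,
$$2^{-k/4}\,16^{-k}\sum_rg_{k,r}(Tu_{k,r})=\sum_{s,s'}c_k(s)\,v_k(s,s')\,e_s^*(Te_{s'}).$$
On the right, the terms with $s=s'$ add up to $\tau_k(T)-\tau_{k+1}(T)$, and the others contribute at most $\eta_k\|T\|$. On the left, $\|g_{k,r}\|\le1$ and $\|u_{k,r}\|\le50\cdot2^{k/8}$. Hence
$$|\tau_k(T)-\tau_{k+1}(T)|\le(50\cdot2^{-k/8}+\eta_k)\|T\|.$$
The coefficients are summable, so the convergence is uniform on the unit ball. $\square$

## §4. Applications

Throughout this section $X$, $U$ and $\phi$ are as in Theorem 4, and
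$$G=\{\lambda U^t:|\lambda|=1,\ t\in\mathbb Z\}.$$
We write $\delta_t$ for the unit vectors of $\ell_1(\mathbb Z)$. Closed convex hulls of sets of operators are taken in the weak operator topology. Since $X$ is reflexive, those of bounded sets are compact.

**(4.1)** The space $X$ is infinite-dimensional and indecomposable, and so is not isomorphic to a Hilbert space. The argument is that of [GM2, Theorem 13]. If $P$ is a projection, then the Fourier transform of $\phi(P)$ is a continuous function from the circle to $\{0,1\}$. So $\phi(P)$ is $0$ or $\delta_0$. One of $P$ and $I-P$ is therefore a strictly singular projection, and has finite rank.

**(4.2)** To describe the bounded groups on $X$ we use four classical results.

The Beurling–Helson theorem [BH] says that if $a\in\ell_1(\mathbb Z)$ is invertible and $\sup_{n\in\mathbb Z}\|a^n\|_1<\infty$, then $a=\lambda\delta_t$ with $|\lambda|=1$. Ryll-Nardzewski's theorem [R] says that a group of linear isometries preserving a non-empty weakly compact convex set has a fixed point in it. The Markov–Kakutani theorem gives a common fixed point for commuting continuous affine self-maps of a non-empty compact convex subset of a Hausdorff locally convex space. Finally, if $S$ is strictly singular then $I+S$ is Fredholm of index zero [LT, §2.c].

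The first lemma is a form of the Alaoglu–Birkhoff ergodic theorem [AB], and the second is the observation by which [FR] rules out maximal norms. We include the short proofs.

**Lemma 13.** *The closed convex hull $K$ of a bounded subgroup $\Gamma$ of $GL(X)$ contains a projection $P$ such that $\gamma P=P\gamma=P$ for all $\gamma\in\Gamma$.*

**Proof.** For $x_1,\dots,x_n\in X$, the set $\{(Vx_1,\dots,Vx_n):V\in K\}$ is weakly compact, convex and $\Gamma$-invariant in $X^n$. The group acts by isometries for an equivalent norm, so this set contains a fixed point. By compactness of $K$, some $P\in K$ satisfies $\gamma P=P$ for all $\gamma$. The same argument in $X^*$ gives $P'\in K$ with $P'\gamma=P'$ for all $\gamma$. Then $VP=P$ and $P'V=P'$ for all $V\in K$. Hence $P=P'P=P'$, and $P^2=P$. $\square$

**Lemma 14.** *A bounded group acting nearly trivially on an infinite-dimensional Banach space is not a maximal bounded group.*

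**Proof.** Let $F\oplus H$ be the decomposition for the group $\Gamma$. Let $Q$ be a rank-one projection which vanishes on $F$ and has range in $H$. Then the involution $I-2Q$ commutes with $\Gamma$. It is not in $\Gamma$, since it is not scalar on $H$. So $\Gamma\cup(I-2Q)\Gamma$ is a larger bounded group. $\square$

**Theorem 15.** *Every bounded subgroup of $GL(X)$ either acts nearly trivially or is conjugate to a subgroup of $G$. The maximal bounded subgroups of $GL(X)$ are exactly the conjugates of $G$.*

**Proof.** Let $\Gamma$ be a bounded subgroup. By the Beurling–Helson theorem, $\rho(\gamma)=\phi(\gamma)(U)$ defines a homomorphism $\rho:\Gamma\to G$. Let $K$ be the closed convex hull of the operators $\gamma\rho(\gamma)^{-1}$. Each of these is sent by $\phi$ to $\delta_0$. By Theorem 4(ii), so is every element of $K$. Thus $V-I$ is strictly singular for every $V\in K$.

Suppose first that $\rho(\Gamma)$ consists of scalars. Then the operators $\gamma\rho(\gamma)^{-1}$ form a bounded group, and Lemma 13 gives a projection $P\in K$ with $\gamma P=P\gamma=\rho(\gamma)P$. The projection $I-P$ is strictly singular, and so has finite rank. The decomposition $X=\ker P\oplus PX$ shows that $\Gamma$ acts nearly trivially.

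Now suppose that $\rho(\Gamma)$ contains some $\lambda U^t$ with $t\ne0$. The group $\Gamma$ acts on $K$ by the continuous affine maps $V\mapsto\gamma V\rho(\gamma)^{-1}$. Let $K_0$ be the set of points of $K$ fixed by the normal subgroup $\Gamma_0=\ker\rho$. It is compact, convex and $\Gamma$-invariant, and it is non-empty by Lemma 13 applied to $\Gamma_0$. The action on $K_0$ factors through the abelian group $\Gamma/\Gamma_0$. So the Markov–Kakutani theorem gives $V\in K$ with
$$\gamma V=V\rho(\gamma)\qquad(\gamma\in\Gamma).$$
The operator $V$ is Fredholm of index zero. Its kernel is finite-dimensional and invariant under $U^t$. If $x\in\ker V$, then $U^{nt}x$ tends to zero weakly, and hence in norm, so $x=0$. Thus $V$ is invertible and $\gamma=V\rho(\gamma)V^{-1}$ for all $\gamma\in\Gamma$. This proves the first assertion, and shows that in the second case $\rho$ is injective.

If $\Gamma$ is a bounded group containing $G$, we are in the second case. For $\gamma\in\Gamma$, the elements $\gamma$ and $\rho(\gamma)$ of $\Gamma$ have the same image under $\rho$, so $\gamma=\rho(\gamma)\in G$. Hence $G$ and its conjugates are maximal. Conversely, by Lemma 14 a maximal bounded subgroup does not act nearly trivially. It is therefore contained in a conjugate of $G$, and so equal to it. $\square$

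In particular, the norm of $X$ is maximal and its isometry group is $G$.

**(4.3)** The existence of a maximal norm turns out not to be inherited by hyperplanes.

**Corollary 16.** *No proper closed subspace of finite codimension in $X$ has an equivalent maximal norm.*

**Proof.** Write $X=Y\oplus F$ with $0<\dim F<\infty$. Extend a given bounded group on $Y$ by the identity on $F$. The extended group fixes a non-zero vector, so by Theorem 4(iii) it contains no conjugate of $\lambda U^t$ with $t\ne0$. It therefore falls under the first case of the preceding proof. The projection $P$ found there leaves $Y$ invariant, since all the operators $\gamma\rho(\gamma)^{-1}$ do. Thus $Y=(Y\cap\ker P)\oplus PY$, and the given group acts nearly trivially on $Y$. Now apply Lemma 14. $\square$

## §5. Further results and questions

**(5.1)** In this subsection the scalars are complex, $Y$ is an infinite-dimensional Banach space, and $\Gamma$ is a bounded subgroup of $GL(Y)$. We renorm $Y$ so that $\Gamma$ consists of isometries. No reflexivity or separability is assumed.

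**Lemma 17.** *Let $V$ be a linear subspace of $Y$. Suppose that for all finite sets $\Delta\subset\Gamma$ and $F\subset V$ and every $\epsilon>0$, there are $\gamma\in\Gamma$, a unit vector $v\in V$ and a scalar $\lambda$ with*
$$\gamma v=\lambda v,\qquad|\lambda-1|\ge1,\qquad\|\gamma y-y\|<\epsilon\ \ (y\in F),\qquad\|\delta v-v\|<\epsilon\ \ (\delta\in\Delta).$$
*Then $Y$ contains an unconditional basic sequence.*

**Proof.** Choose such triples $(\gamma_n,v_n,\lambda_n)$ inductively so that $\sum_{n\ne m}\|\gamma_nv_m-v_m\|\le1/4$. Let $y=\sum a_mv_m$ be a finite sum and let $A$ be a finite set. Apply to $y$ the product of the $\gamma_n$ with $n\in A$, in any order. Since the factors are isometries, the errors add, and we obtain
$$\Bigl\|\sum_{m\in A}(\lambda_m-1)a_mv_m\Bigr\|\le2\|y\|+\tfrac14\max_m|a_m|.$$
Taking singletons for $A$ gives $\max|a_m|\le\frac83\|y\|$. So the left-hand side is at most $3\|y\|$ for every $A$. By convexity, $\|\sum\theta_m(\lambda_m-1)a_mv_m\|\le12\|y\|$ whenever $|\theta_m|\le1$. The choice $\theta_m=\pm(\lambda_m-1)^{-1}$ shows that $(v_m)$ is unconditional. $\square$

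**Theorem 18.** *Suppose that $\gamma-I$ has finite rank for every $\gamma\in\Gamma$. Then either $\Gamma$ acts nearly trivially or $Y$ contains an unconditional basic sequence.*

**Proof.** Let $\mathcal A$ be the linear span of the operators $\gamma-I$. It is an algebra, closed under multiplication by $\Gamma$ on either side. Let $Z$ be the linear span of the ranges of its elements.

For a finite set $\Delta\subset\Gamma$, let $\mathcal A_\Delta$ be the corresponding algebra for the subgroup generated by $\Delta$. Its elements have ranges in one finite-dimensional subspace and vanish on one subspace of finite codimension. So $\mathcal A_\Delta$ is finite-dimensional, and the subgroup has compact closure. Averaging $I-\gamma$ over this closure gives a projection $Q_\Delta\in\mathcal A_\Delta$ which is a unit for $\mathcal A_\Delta$. An invariant inner product on $Q_\Delta Y$ makes $\mathcal A_\Delta$ a $C^*$-algebra, with $(\gamma-I)^*=\gamma^{-1}-I$. These involutions agree where they overlap, and so define an involution on $\mathcal A$.

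If $Z$ is finite-dimensional, choose $\Delta$ with $Q_\Delta Y=Z$. For any finite $\Delta'\supset\Delta$ we have $Q_\Delta=Q_\Delta Q_{\Delta'}=Q_{\Delta'}$. Hence $\Gamma$ fixes $\ker Q_\Delta$ pointwise, and acts nearly trivially. From now on suppose that $Z$ is infinite-dimensional. We shall verify the hypothesis of Lemma 17.

By induction on the rank, each $Q_\Delta$ is a finite sum of minimal self-adjoint idempotents of $\mathcal A$. So $Z$ is spanned by non-zero vectors $w$ with $ew=w$ for some such idempotent $e$. We have $e\mathcal Ae=\mathbb Ce$, since $e$ is minimal in each $\mathcal A_\Delta$ containing it. There are two cases.

Suppose first that $V=\mathcal Aw$ is infinite-dimensional for one such $w$. The formula
$$eb^*ae=\langle aw,bw\rangle\,e\qquad(a,b\in\mathcal A)$$
defines a $\Gamma$-invariant inner product on $V$. It is well defined because the left-hand side kills $w$ when $aw=0$, and it is positive definite because $ea^*ae=0$ implies $ae=0$. The element $aeb^*$ acts on $V$ as the rank-one map $v\mapsto\langle v,bw\rangle aw$. Hence the unitary representation of $\Gamma$ on the completion of $V$ is irreducible. A unitary representation with no non-zero finite-dimensional subrepresentation is weakly mixing: finitely many given coefficients $\langle hv,v'\rangle$ can be made simultaneously as small as we please by a suitable choice of $h\in\Gamma$ (see [KL, Chapter 2]).

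On $V$, each $\delta-I$ with $\delta\in\Gamma$ has finite rank and has an adjoint. It is therefore a finite sum of maps $\langle\,\cdot\,,v\rangle v'$ with $v,v'\in V$. Choose $\gamma_0$ acting non-trivially on $V$. It has an eigenvector $v_0\in V$, of norm one in $Y$, with eigenvalue $\lambda\ne1$. Replacing $\gamma_0$ by a power, we may assume that $|\lambda-1|\ge1$. Put $\gamma=h\gamma_0h^{-1}$ and $v=hv_0$. Then
$$\|\gamma y-y\|=\|(\gamma_0-I)h^{-1}y\|,\qquad\|\delta v-v\|=\|(\delta-I)hv_0\|.$$
For $y\in F$ and $\delta\in\Delta$, these quantities are bounded by a constant times the sum of the moduli of finitely many coefficients of $h$. So Lemma 17 applies.

In the remaining case, every vector of $Z$ lies in a finite-dimensional invariant subspace of $Z$. Given a finite set $\Delta$, take such a subspace $E$ containing $Q_\Delta Y$, and then a strictly larger one. Bounded groups in finite dimensions are completely reducible, so the larger one has the form $E\oplus E'$ with $E'\ne0$ invariant. Each $\delta\in\Delta$ fixes $E'$ pointwise, because $(\delta-I)E'\subset E\cap E'$. But $\Gamma$ does not, since $\mathcal A$ annihilates the $\Gamma$-fixed vectors, whereas each vector of $Z$ is fixed by some $Q_{\Delta'}\in\mathcal A$. After taking a power, we obtain an element of $\Gamma$ with a unit eigenvector in $E'$ whose eigenvalue satisfies $|\lambda-1|\ge1$.

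Repeating this, choose triples $(\gamma_n,v_n,\lambda_n)$ with $v_n$ fixed by $\Delta\cup\{\gamma_1,\dots,\gamma_{n-1}\}$. For a finite set $F\subset Z$, the orbits of its elements are relatively compact. So there are $m<n$ with $\|\gamma_ny-\gamma_my\|<\epsilon$ for all $y\in F$. Then $\gamma=\gamma_m^{-1}\gamma_n$ and $v=v_n$ satisfy the requirements of Lemma 17, with $V=Z$. $\square$

**Corollary 19.** *Every bounded group of operators on a complex hereditarily indecomposable space acts nearly trivially. In particular, no such space has an equivalent maximal norm.*

**Proof.** Such a space contains no unconditional basic sequence, and every operator on it is a scalar plus a strictly singular operator [GM1]. Ferenczi and Rosendal proved that on a space with these two properties each individual isometry acts nearly trivially [FR, §1.2]. Thus every $\gamma\in\Gamma$ differs by an operator of finite rank from $\chi(\gamma)I$, for a unique unimodular scalar $\chi(\gamma)$. The map $\chi$ is a homomorphism. Apply Theorem 18 to the group of all $\chi(\gamma)^{-1}\gamma$, and then use Lemma 14. $\square$

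**(5.2)** The proof of Lemma 12 expresses $\phi(T)(0)$ as a sum $\sum_if_i(Tx_i)$ with $\sum_i\|f_i\|\|x_i\|<\infty$. This functional vanishes on the operators of finite rank and is 1 at the identity. So $X$ fails the approximation property. We do not know whether an infinite-dimensional space with a basis can have a unique maximal bounded subgroup up to conjugacy.

Nor do we know whether there is a superreflexive example. Our argument depends on the quotient algebra being $\ell_1(\mathbb Z)$, through the Beurling–Helson theorem, and it is not clear what should replace it. Finally, one may ask which finite numbers other than 0 and 1 occur as the number of conjugacy classes of maximal bounded subgroups. The powers $X^n$ are natural spaces to examine first.

## References

[AB] L. Alaoglu and G. Birkhoff, *General ergodic theorems*, Ann. of Math. **41** (1940), 293–309.

[AD] S. A. Argyros and I. Deliyanni, *Examples of asymptotic $\ell_1$ Banach spaces*, Trans. Amer. Math. Soc. **349** (1997), 973–995.

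[AH] S. A. Argyros and R. G. Haydon, *A hereditarily indecomposable $\mathcal L_\infty$-space that solves the scalar-plus-compact problem*, Acta Math. **206** (2011), 1–54.

[BH] A. Beurling and H. Helson, *Fourier–Stieltjes transforms with bounded powers*, Math. Scand. **1** (1953), 120–126.

[CFR] F. Cabello Sánchez, V. Ferenczi and B. Randrianantoanina, *On Mazur rotations problem and its multidimensional versions*, São Paulo J. Math. Sci. **16** (2022), 406–458.

[D] A. M. Davie, *The approximation problem for Banach spaces*, Bull. London Math. Soc. **5** (1973), 261–266.

[DR] S. J. Dilworth and B. Randrianantoanina, *On an isomorphic Banach–Mazur rotation problem and maximal norms in Banach spaces*, J. Funct. Anal. **268** (2015), 1587–1611.

[E] P. Enflo, *A counterexample to the approximation problem in Banach spaces*, Acta Math. **130** (1973), 309–317.

[FR] V. Ferenczi and C. Rosendal, *On isometry groups and maximal symmetry*, Duke Math. J. **162** (2013), 1771–1831.

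[GM1] W. T. Gowers and B. Maurey, *The unconditional basic sequence problem*, J. Amer. Math. Soc. **6** (1993), 851–874.

[GM2] W. T. Gowers and B. Maurey, *Banach spaces with small spaces of operators*, Math. Ann. **307** (1997), 543–568. Numbering as in arXiv:math/9407209.

[KL] D. Kerr and H. Li, *Ergodic theory: independence and dichotomies*, Springer (2016).

[LT] J. Lindenstrauss and L. Tzafriri, *Classical Banach spaces I*, Springer (1977).

[MR] B. Maurey and H. P. Rosenthal, *Normalized weakly null sequence with no unconditional subsequence*, Studia Math. **61** (1977), 77–98.

[R] C. Ryll-Nardzewski, *On fixed points of semigroups of endomorphisms of linear spaces*, Proc. Fifth Berkeley Symp. Math. Statist. Probab., Vol. II, Part 1 (1967), 55–61.

[S] T. Schlumprecht, *An arbitrarily distortable Banach space*, Israel J. Math. **76** (1991), 81–95.

[W] J. Wu, *Finite-codimensional geometry and nonlinear rigidity in Banach spaces*, preprint, arXiv:2612.43981.
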